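\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}{\mathcal}
\newcommand{\N}{\mathbb{N}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Star}{\operatorname{Star}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A Short Proof of Multiplayer Parallel Repetition\\ via H\"older's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a $k$-player game $\mc G$ that cannot be won with certainty. Bhangale, Braverman, Khot, Liu, Minzer and Mittal proved that $\val(\mc G^{\otimes n})\leq 1/\log\cdots\log n$ under an assumption on the Abelian embeddings of the query distribution. We give a short, self-contained proof of the stronger bound
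\[ \val(\mc G^{\otimes n})\leq e^{-cn},\qquad c=c(\mc G)>0, \]
with no assumption on the distribution. This bound is due to Gemini, and Mittal has given a proof based on the Hales--Jewett theorem. We follow Mittal's outline but need no Ramsey theorem. Instead, one lemma about dense subsets of product spaces, proved by H\"older's inequality, is used in two ways:
\begin{enumerate}
\item To construct a finite configuration of questions that cannot all be answered correctly.
\item To find that configuration in the winning set of any strategy that beats the bound.
\end{enumerate}
\end{abstract}

\section{Introduction}\label{sec:intro}

A $k$-player game $\mc G=(\mc X,\mc A,Q,V)$ is played by $k$ cooperating players who cannot talk to each other. A tuple of questions $x=(x^1,\dots,x^k)\in\mc X$ is drawn from the distribution $Q$. Player $j$ sees only $x^j$ and picks an answer $a^j$, and the players win if the tuple $a\in\mc A$ of their answers satisfies $V(x,a)=1$. The best winning probability they can achieve is $\val(\mc G)$. In the \emph{parallel repetition} $\mc G^{\otimes n}$ they receive $n$ independent question tuples at once, and must win on all of them. Each answer may now depend on all $n$ questions of its player, so $\val(\mc G^{\otimes n})$ can exceed $\val(\mc G)^n$. The problem is to determine how fast it decays when $\val(\mc G)<1$.

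For two players, Raz~\cite{Raz98} showed that the decay is exponential (see also~\cite{Hol09}). For more players, the only general result was for a long time that of Verbitsky~\cite{Ver96}, who deduced a very slow decay from the density Hales--Jewett theorem. Better rates were found for special classes, including connected games~\cite{DHVY17} and $3$-player games with binary questions~\cite{GHM22,GMRZ22}. Bhangale, Braverman, Khot, Liu, Minzer and Mittal~\cite{BBK26} treated these classes and many others together. They used the CSP inverse theorems of~\cite{BKLM24}, and obtained an iterated-logarithmic rate.

Since then, Braverman and Minzer~\cite{BM26} have proved exponential decay for all XOR games, and Gemini~\cite{Gem26} has proved it for all games. Mittal~\cite{Mit26} wrote an exposition of the latter theorem with the stated aim of giving the simplest qualitative proof. It combines a Cauchy--Schwarz argument with the Hales--Jewett theorem~\cite{HJ63}, and it is the simplest route to the theorem of~\cite{BBK26} that we know of.

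The purpose of this note is to show that the Hales--Jewett theorem can be dropped from this route, with no other theorem put in its place. After a change to the construction, its job is done by the lemma that the analytic half of the proof needs anyway.

\subsection{Our Results}

Call $Q$ \emph{pairwise-connected} if, for every two players, the pairs of questions that they can receive together form a connected bipartite graph. A \emph{non-trivial Abelian embedding} of a distribution on tuples is a family of maps $\sigma_j$ into an Abelian group, not all constant, such that $\sum_j\sigma_j(x^j)=0$ for all $x$ in the support. We give a new proof of the main theorem of~\cite{BBK26}:

\begin{theorem}[\cite{BBK26}]\label{thm:source}
Suppose that the $k$-player game $\mc G=(\mc X,\mc A,Q,V)$ has value less than $1$, that $Q$ is pairwise-connected, and that at least two of the $(k-1)$-player marginals of $Q$ have no non-trivial Abelian embedding. Then $\val(\mc G^{\otimes n})\leq 1/\log^{(C)}n$ for all large $n$, where $\log^{(C)}$ is the $C$-fold iterated logarithm and $1\leq C\leq k^{O(k)}$ is a constant.
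\end{theorem}

The argument never uses the assumptions on $Q$, and it yields the general theorem:

\begin{theorem}[\cite{Gem26}]\label{thm:main}
For every $k$-player game $\mc G$ with $\val(\mc G)<1$, there is $c>0$ such that $\val(\mc G^{\otimes n})\leq e^{-cn}$ for all $n\in\N$.
\end{theorem}

Since $e^{-cn}\leq 1/\log n$ for large $n$, Theorem~\ref{thm:source} follows with $C=1$. The only outside fact used in our proof of Theorem~\ref{thm:main} is H\"older's inequality.

\subsection{Relation to Earlier Proofs}

\paragraph{The analytic proof.} None of the machinery of~\cite{BBK26} appears here. We use no inverse theorems, random restrictions or energy increments, and we never condition on winning some of the coordinates.

\paragraph{What we borrow.} The plan is the one presented in~\cite{Mit26}. A gluing operation, related to that of~\cite{BM26}, reduces the theorem to the construction of a finite obstruction. The obstruction is built in rounds, each of which glues together copies of a high power of the previous configuration. This adapts the partite construction of Ne\v{s}et\v{r}il and R\"odl~\cite{NR81}. Our constructible hypergraphs and Lemma~\ref{lem:dense} are variants of a definition and a result of H\k{a}z{\l}a, Holenstein and Rao~\cite[Section 6]{HHR16}, who proved exponential decay when the support of $Q$ is itself constructible.

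\paragraph{What we change.} Our contribution is the proof of Lemma~\ref{lem:fix}, which replaces~\cite[Lemma 3.5]{Mit26}. There, all copies of the power are glued along one set of vertices, which is defined by a condition on \emph{every} coordinate, and the Hales--Jewett theorem finds a monochromatic line in that set. We add a central copy, and glue the $i$\textsuperscript{th} copy to it along a set defined by the $i$\textsuperscript{th} coordinate \emph{alone}. The other coordinates are then unconstrained, so a line is no longer needed and Lemma~\ref{lem:dense} suffices. The device of attaching many gadgets to one large base goes back to Tutte's triangle-free graphs of large chromatic number~\cite{Des54}.

We know~\cite{Gem26} only through the account in~\cite{Mit26}, which reports that it avoids the Hales--Jewett theorem and gets a better rate than the exposition does. Thus we do not claim the first proof without that theorem, and we cannot exclude some overlap with the ideas of~\cite{Gem26}.

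\subsection{Organization}

Section~\ref{sec:overview} explains the idea, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:stars} proves the lemma on dense sets, and Section~\ref{sec:games} deduces Theorem~\ref{thm:main} from it.

\section{Overview}\label{sec:overview}

\paragraph{Obstructions.} View $\mc S=\supp(Q)$ as a $k$-partite hypergraph whose vertices are questions. A homomorphism $h:H\to\mc S$ labels the vertices of another hypergraph $H$ by questions. Call $(H,h)$ an \emph{obstruction} if no assignment of answers to the vertices of $H$ wins on every edge. Here two vertices with the same label are allowed to get different answers.

The winning set $W\subseteq\mc S^{\otimes n}$ of a strategy cannot contain a homomorphic image of an obstruction whose $i$\textsuperscript{th} coordinate is $h$, because the players' $i$\textsuperscript{th} answers would win on every edge. On the other hand, if $H$ is \emph{constructible}, meaning built from one edge by repeated gluing, then every set of measure more than $e^{-cn}$ contains such an image (Lemma~\ref{lem:dense}). So we only need a constructible obstruction.

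\paragraph{Forcing equal answers.} Start with disjoint edges, one for each tuple of $\mc S$. As $\val(\mc G)<1$, no winning assignment gives equal answers to all vertices with equal labels. We force these equalities for one tuple $s\in\mc S$ at a time.

Given $(H,h)$, take $N+1$ copies of the power $H^{\otimes N}$. In the central copy, label every edge by $s$. In copy $i\geq 1$, apply $h$ to the $i$\textsuperscript{th} coordinate, and glue this copy to the center wherever their labels agree. Under any assignment, some answer tuple $a$ occurs on at least a $1/|\mc A|$ fraction of the central edges. These edges form a dense subset of a power, so Lemma~\ref{lem:dense} applies again. It gives an image of $H$ among them whose $i$\textsuperscript{th} coordinate is the identity, for some $i$. The corresponding image in copy $i$ is labeled by $h$. Its vertices with labels in $s$ are shared with the center, and so they all answer according to $a$.

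\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. A superscript $j$ refers to a player, and a subscript $i$ to a coordinate of a power. All distributions are on finite sets.

\subsection{Probability Distributions}

We need the following known consequence of H\"older's inequality (see, e.g.,~\cite{Chu11}).

\begin{lemma}\label{lem:holder}
Let $\mu$ be a distribution on $\Omega$, and let $\pi_1,\dots,\pi_N$ be functions on $\Omega$. Sample $Y_0\sim\mu$. Then, independently for each $\ell\in[N]$, sample $Y_\ell$ from $\mu$ conditioned on $\pi_\ell(Y_\ell)=\pi_\ell(Y_0)$. For every $E\subseteq\Omega$,
\[ \Pr[Y_0,\dots,Y_N\in E]\geq\mu[E]^{N+1}. \]
\end{lemma}
\begin{proof}
We may assume $E\subseteq\supp(\mu)$. For $y\in E$, let $p_\ell(y)=\mu[E\mid\pi_\ell=\pi_\ell(y)]>0$. The probability in question is $p=\sum_{y\in E}\mu[y]\prod_\ell p_\ell(y)$. Also $\sum_{y\in E}\mu[y]/p_\ell(y)\leq1$, since each level set of $\pi_\ell$ that meets $E$ contributes exactly its own measure to this sum. By H\"older's inequality,
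\[ \mu[E]=\sum_{y\in E}\Big(\mu[y]\prod_{\ell=1}^Np_\ell(y)\Big)^{\frac1{N+1}}\prod_{\ell=1}^N\Big(\frac{\mu[y]}{p_\ell(y)}\Big)^{\frac1{N+1}}\leq p^{\frac1{N+1}}.\qedhere \]
\end{proof}

\subsection{Hypergraphs and Multiplayer Games}

\begin{definition}[$k$-graphs]
A \emph{$k$-graph} $H$ is a nonempty finite set of $k$-tuples, called edges. Its $j$\textsuperscript{th} side is $H^j=\{e^j:e\in H\}$. The sides are regarded as disjoint, and their elements are the vertices of $H$.

A \emph{homomorphism} $\varphi:H\to F$ maps each $H^j$ into $F^j$, in such a way that $\varphi(e):=(\varphi(e^1),\dots,\varphi(e^k))$ lies in $F$ for every $e\in H$. We write $\Hom(H,F)$ for the set of homomorphisms, and $\varphi(H)=\{\varphi(e):e\in H\}$.
\end{definition}

The \emph{product} $H\otimes F$ has one edge $((e^1,f^1),\dots,(e^k,f^k))$ for each pair $e\in H$, $f\in F$, so its $j$\textsuperscript{th} side is $H^j\times F^j$. A homomorphism $\varphi$ from $H$ to the power $F^{\otimes n}$ is the same thing as a tuple $(\varphi_1,\dots,\varphi_n)\in\Hom(H,F)^n$.

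\begin{definition}[Games and Repetition]
A \emph{$k$-player game} $\mc G=(\mc X,\mc A,Q,V)$ consists of $k$-graphs $\mc X=\mc X^1\times\dots\times\mc X^k$ and $\mc A=\mc A^1\times\dots\times\mc A^k$, a distribution $Q$ on $\mc X$, and a predicate $V:\mc X\times\mc A\to\{0,1\}$.

A \emph{strategy} for $\mc G^{\otimes n}$ is a map from questions to answers for each player, that is, a homomorphism $f:\mc X^{\otimes n}\to\mc A^{\otimes n}$. It \emph{wins} on $x$ if $V(x_i,f_i(x))=1$ for all $i\in[n]$. The value $\val(\mc G^{\otimes n})$ is the maximum over $f$ of the probability of winning on $x\sim Q^{\otimes n}$, and $\val(\mc G)$ is the case $n=1$.
\end{definition}

\section{Stars, Constructible Hypergraphs, and Dense Sets}\label{sec:stars}

\begin{definition}[Stars and Constructibility]
Let $H$ be a $k$-graph, and let $P_1,\dots,P_N$ be sets of its vertices. Take disjoint copies of $H$ numbered $0,\dots,N$, and write $(u,\ell)$ for the vertex or edge $u$ in copy $\ell$. The $k$-graph $\Star(H;P_1,\dots,P_N)$ is obtained by identifying $(u,\ell)$ with $(u,0)$ for all $\ell\in[N]$ and $u\in P_\ell$.

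A $k$-graph is \emph{constructible} if, up to isomorphism, it is obtained from a single edge by finitely many star operations.
\end{definition}

\begin{lemma}\label{lem:product}
If $H$ and $F$ are constructible, then so is $H\otimes F$.
\end{lemma}
\begin{proof}
We use induction on the construction of $H$. If $H$ is a single edge, then $H\otimes F\cong F$. For the inductive step, the map $((u,\ell),w)\mapsto((u,w),\ell)$ is an isomorphism
\[ \Star(H;P_1,\dots,P_N)\otimes F\;\cong\;\Star(H\otimes F;P_1',\dots,P_N'), \]
where $P_\ell'$ consists of the vertices $(u,w)$ of $H\otimes F$ with $u\in P_\ell$.
\end{proof}

\begin{lemma}[Dense Sets]\label{lem:dense}
Let $Q$ be a distribution whose support is a $k$-graph $\mc S$. Let $H$ be constructible, and let $h\in\Hom(H,\mc S)$. Then there is $c>0$ such that the following holds for all $n\in\N$. If $W\subseteq\mc S^{\otimes n}$ and $Q^{\otimes n}[W]>e^{-cn}$, then there are a homomorphism $\varphi:H\to\mc S^{\otimes n}$ and a coordinate $i\in[n]$ with
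\[ \varphi(H)\subseteq W\qquad\text{and}\qquad\varphi_i=h. \]
\end{lemma}
\begin{proof}
We claim that there are $m\in\N$ and a distribution $\mu$ with full support on $\Hom(H,\mc S)$ such that, for all $n$ and all $W\subseteq\mc S^{\otimes n}$,
\begin{equation}\label{eq:count}
\Pr_{\varphi\sim\mu^{\otimes n}}[\varphi(H)\subseteq W]\geq Q^{\otimes n}[W]^m.
\end{equation}
The lemma follows with $c=\mu[h]/m$. Indeed, the event $\varphi(H)\subseteq W$ then has probability more than $e^{-\mu[h]n}$, while the event that no $\varphi_i$ equals $h$ has probability $(1-\mu[h])^n\leq e^{-\mu[h]n}$.

We prove the claim by induction on the construction of $H$. For a single edge, take $\mu=Q$ and $m=1$. Suppose that $\mu$ and $m$ work for $H$, and let $H'=\Star(H;P_1,\dots,P_N)$. A homomorphism from $H'$ is a tuple $(\varphi^{(0)},\dots,\varphi^{(N)})$ of homomorphisms from $H$ in which each $\varphi^{(\ell)}$ agrees with $\varphi^{(0)}$ on $P_\ell$. Define $\mu'$ by sampling $\varphi^{(0)}\sim\mu$ and then, independently for each $\ell\in[N]$, sampling $\varphi^{(\ell)}$ from $\mu$ conditioned on this agreement. Then $\mu'$ has full support on $\Hom(H',\mc S)$.

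For homomorphisms into $\mc S^{\otimes n}$, agreement on $P_\ell$ is a separate condition on each of the $n$ coordinates. Hence $(\mu')^{\otimes n}$ arises from $\mu^{\otimes n}$ by the same sampling procedure. Apply Lemma~\ref{lem:holder} to $\mu^{\otimes n}$, with $\pi_\ell$ the restriction to $P_\ell$ and $E=\{\varphi:\varphi(H)\subseteq W\}$. This gives~\eqref{eq:count} for $H'$ and $\mu'$, with exponent $(N+1)m$.
\end{proof}

\section{Games with Arbitrary Query Distributions}\label{sec:games}

Fix a game $\mc G=(\mc X,\mc A,Q,V)$ with $\val(\mc G)<1$, and let $\mc S=\supp(Q)$. The next lemma forces a single answer to each question of one tuple.

\begin{lemma}\label{lem:fix}
Let $H$ be constructible, let $h\in\Hom(H,\mc S)$, and let $s\in\mc S$. Then there are a constructible $H'$ and $h'\in\Hom(H',\mc S)$ with the following property. For every $\lambda\in\Hom(H',\mc A)$, there are $\psi\in\Hom(H,H')$ and $a\in\mc A$ such that:
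\begin{enumerate}
\item $h'\circ\psi=h$.
\item $\lambda(\psi(u))=a^j$ for all $j\in[k]$ and all $u\in H^j$ with $h(u)=s^j$.
\end{enumerate}
\end{lemma}

We first deduce the theorem, by applying the lemma once for each tuple.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\mc S=\{s_1,\dots,s_q\}$. Let $H_0$ consist of $q$ disjoint edges, and let $h_0:H_0\to\mc S$ send the $t$\textsuperscript{th} edge to $s_t$. Then $H_0$ is constructible, being a star of a single edge with every $P_\ell$ empty. For $t=1,\dots,q$, obtain $(H_t,h_t)$ by applying Lemma~\ref{lem:fix} to $(H_{t-1},h_{t-1})$ and $s_t$. Let $c>0$ be the constant of Lemma~\ref{lem:dense} for $Q$, $H_q$ and $h_q$. It depends only on $\mc G$.

Suppose that a strategy $f$ for $\mc G^{\otimes n}$ wins on a set $W\subseteq\mc S^{\otimes n}$ with $Q^{\otimes n}[W]>e^{-cn}$. Lemma~\ref{lem:dense} gives $\varphi$ and $i$ with $\varphi(H_q)\subseteq W$ and $\varphi_i=h_q$. So the homomorphism $\lambda_q=f_i\circ\varphi:H_q\to\mc A$ satisfies
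\begin{equation}\label{eq:win}
V(h_q(e),\lambda_q(e))=1\qquad\text{for all }e\in H_q.
\end{equation}
For $t=q,\dots,1$ in turn, let $\psi_t:H_{t-1}\to H_t$ and $a_t\in\mc A$ be given by Lemma~\ref{lem:fix} for $\lambda_t$, and put $\lambda_{t-1}=\lambda_t\circ\psi_t$. Writing $\Psi_t=\psi_t\circ\dots\circ\psi_1$ and $\Psi_0=\id$, we have
\begin{equation}\label{eq:pull}
h_0=h_t\circ\Psi_t\qquad\text{and}\qquad\lambda_0=\lambda_t\circ\Psi_t\qquad\text{for }0\leq t\leq q.
\end{equation}

If a vertex $u$ of $H_0$ has $h_0(u)=s_t^j$, then $u'=\Psi_{t-1}(u)$ has $h_{t-1}(u')=s_t^j$, and so $\lambda_0(u)=\lambda_t(\psi_t(u'))=a_t^j$. Thus $\lambda_0(u)$ depends only on $h_0(u)$. In other words, $\lambda_0=g\circ h_0$ for some strategy $g$ for $\mc G$. By~\eqref{eq:win} and~\eqref{eq:pull}, we have $V(h_0(e),\lambda_0(e))=1$ for every $e\in H_0$. For the $t$\textsuperscript{th} edge this reads $V(s_t,g(s_t))=1$. Hence $g$ wins on all of $\mc S$, contradicting $\val(\mc G)<1$.
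\end{proof}

\subsection{Fixing the Answers to One Question Tuple}

\begin{proof}[Proof of Lemma~\ref{lem:fix}]
Apply Lemma~\ref{lem:dense} to the uniform distribution on $H$ and the identity homomorphism $H\to H$. Let $c'>0$ be the resulting constant, and choose $N\in\N$ with $e^{-c'N}<1/|\mc A|$. Define
\[ H'=\Star(H^{\otimes N};P_1,\dots,P_N), \]
where $P_i$ consists of the vertices $w=(w_1,\dots,w_N)$ of $H^{\otimes N}$ such that $h(w_i)$ is a vertex of $s$. By Lemma~\ref{lem:product}, $H'$ is constructible. For a vertex $w$ on side $j$ of $H^{\otimes N}$, set
\[ h'(w,0)=s^j,\qquad h'(w,i)=h(w_i)\quad\text{for }i\in[N]. \]
The two values agree when $w\in P_i$, so $h'$ is well defined. It sends an edge $(e,0)$ to $s$ and an edge $(e,i)$ to $h(e_i)$, so it is a homomorphism to $\mc S$.

Now let $\lambda\in\Hom(H',\mc A)$. For some $a\in\mc A$, the set
\[ W=\{e\in H^{\otimes N}:\lambda(e,0)=a\} \]
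has uniform measure at least $1/|\mc A|>e^{-c'N}$. By the choice of $c'$, there are $\varphi:H\to H^{\otimes N}$ and $i\in[N]$ with $\varphi(H)\subseteq W$ and $\varphi_i=\id$. Define the homomorphism $\psi:H\to H'$ by $\psi(u)=(\varphi(u),i)$. We check the two properties.
\begin{enumerate}
\item For every vertex $u$ of $H$, we have $h'(\psi(u))=h(\varphi_i(u))=h(u)$.
\item Let $u\in H^j$ satisfy $h(u)=s^j$. Since $\varphi_i(u)=u$, we have $\varphi(u)\in P_i$, and hence $\psi(u)=(\varphi(u),0)$. The vertex $u$ lies in some edge $e\in H$, and $\varphi(e)\in W$. Therefore $\lambda(\varphi(u),0)=a^j$.\qedhere
\end{enumerate}
\end{proof}

\subsection{A Remark on the Rate}

The constant $c$ is explicit, though very small. The exponent $m$ in~\eqref{eq:count} is the product of the numbers $N+1$ over the stars used to build $H$, and it is multiplicative in Lemma~\ref{lem:product}. Induction on the construction also gives $|H|\leq m$ and $\mu[h]\geq\alpha^m$, where $\alpha$ is the smallest nonzero probability of $Q$. So Lemma~\ref{lem:dense} holds with $c=\alpha^m/m$. In Lemma~\ref{lem:fix} we may therefore take $N=\lfloor m^{m+1}\ln|\mc A|\rfloor+1$, and the exponent of $H'$ is $(N+1)m^N$. Starting from $m=q\leq1/\alpha$ and iterating $q$ times, we find that $1/c$ in Theorem~\ref{thm:main} is at most a tower of exponentials of height $O(q)$ with $|\mc A|/\alpha$ on top.

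\end{document}
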